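\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{paralist}
\usepackage{hyperref}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title{Regeneration at times determined by both the past and the future:
  a proof by domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
  Random times which look into the infinite future of an i.i.d.\
  sequence may nevertheless cut that sequence into i.i.d.\ segments.
  A theorem of Foss and Zachary gives general conditions for this.  We
  prove their theorem, with its hypotheses unchanged, by means of two
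  elementary inequalities.  The joint law of the segments is bounded
  above by a product measure, and this measure has total mass at most
  one, so that the two coincide.  The argument uses neither
  conditioning nor induction.  It also identifies the common law of
  the segments, shows that the unspecified constant in the original
  statement equals one, and yields a numerical criterion for the
  hypotheses to hold.
\end{quotation}

\section{Introduction}
\label{sec:introduction}

The long-run behaviour of a particle system or of a transient random
walk is often found by cutting its trajectory at times after which the
past ceases to matter.  Typically such a time can be recognised only by
inspecting the entire future: an infection must survive for ever, or a
walk must never return to a level which it has left.  The strong Markov
property is then unavailable, and the independence of the resulting
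pieces needs a separate proof.  Well-known instances are due to
Kuczek~\cite{Kuc}, from whom the term \emph{break time} derives, and to
Sznitman and Zerner~\cite{SZ}.

Foss and Zachary~\cite[Theorem~1]{FZ} gave a general result of this
kind for an i.i.d.\ driving sequence $\{\xi_n\}$.  Their principal
hypothesis is that two times $n'<n$ are consecutive break times exactly
when three events occur, one determined before $n'$, one between $n'$
and $n$, and one after $n$.  From this they derive an exact description
of any finite string of break times, and hence the conditional law of
each segment given its predecessors.

The purpose of this note is to show that both of these steps may be
omitted.  An upper bound on the joint law of the segments is obtained
just by discarding conditions.  The bound has product form and total
mass at most one, and so it cannot be strict.  A simple case, involving
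only the future, shows what has to be checked.

\begin{example}\label{ex:1}
  Let $S_n=\xi_1+\dots+\xi_n$, $S_0=0$, be a random walk whose
  increments have a finite positive mean.  Call $n$ a break time if
  $S_j\ge S_n$ for all $j>n$.  A \emph{necessary} condition for $n'$
  and $n=n'+m$ to be consecutive break times is that
  \begin{equation}\label{eq:ladder}
    S_{n'}\le S_n
    \quad\text{and}\quad
    S_i>S_n \text{ for all $n'<i<n$}.
  \end{equation}
  On reading the increments backwards from time $n$, we see that
  \eqref{eq:ladder} has probability $\Pr(T=m)$, where
  $T=\min\{j\ge1:S_j\ge0\}$.  The sum of these probabilities over $m$
  is at most one.  We shall find that this, together with the obvious
  description of the first break time, already forces the segments
  between break times to be i.i.d.
\end{example}

Section~\ref{sec:theory} contains the theorem and its complete proof,
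followed by the numerical criterion which the proof provides.  In
Section~\ref{sec:rw} we finish Example~\ref{ex:1} and treat a variant
which involves the past as well.  In Section~\ref{sec:relation} we
compare the argument with earlier ones and record the sources of its
ingredients.  Section~\ref{sec:comments} has some closing comments.

\section{Bounding the law of the segments}
\label{sec:theory}

The setting is that of \cite{FZ}.  Let $\{\xi_n\}_{n\in\Z}$ be i.i.d.\
with values in a measurable space $\cS$.  Write $\sigma_{m,n}$ for the
$\sigma$-algebra generated by $\xi_m,\dots,\xi_n$, and put
$\sigma_n=\sigma_{-\infty,n}$.  Equalities and inclusions of events are
understood up to null sets.  A sequence of events $\{G_n\}$ is
\emph{stationary} if the indicator of $G_n$ is
$g(\{\xi_{n+i}\}_{i\in\Z})$ for a measurable function $g$ not depending
on $n$.

Throughout this section we are given the following.
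\begin{compactenum}[(C1)]
\item {\it Events $A_n$, $n\ge0$, of which a.s.\ infinitely many occur.
    Their times of occurrence $0\le\tau_0<\tau_1<\dots$ are the break
    times.}
\item {\it A stationary sequence of events
    $F_n\in\sigma_{n+1,\infty}$, $n\ge0$, with common probability
    $p>0$.}
\item {\it Events $E_{n,n+m}\in\sigma_{n+1,n+m}$, $n\ge0$, $m\ge1$,
    which for each $m$ form a stationary sequence in $n$.}
\end{compactenum}

For $0\le n'<n$, let
\begin{displaymath}
  D_{n',n}=A_{n'}\cap A_{n'+1}^c\cap\dots\cap A_{n-1}^c\cap A_n
\end{displaymath}
be the event that $n'$ and $n$ are consecutive break times.  The
\emph{segments}
\begin{displaymath}
  C_k=(\xi_{\tau_{k-1}+1},\dots,\xi_{\tau_k}),\qquad k\ge1,
\end{displaymath}
take values in the disjoint union $\cW=\bigcup_{m\ge1}\cS^m$, so that a
segment determines its own length.  For measurable $B\subseteq\cW$, put
\begin{displaymath}
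  E_{n',n}(B)=E_{n',n}\cap\{(\xi_{n'+1},\dots,\xi_n)\in B\},
  \qquad
  \mu(B)=\sum_{m\ge1}\Pr(E_{0,m}(B)).
\end{displaymath}
Then $\mu$ is a measure on $\cW$.  By stationarity, the index $0$ in
its definition may be replaced by any $n\ge0$, that is,
$\mu(B)=\sum_{m\ge1}\Pr(E_{n,n+m}(B))$.

The hypotheses of the following theorem are those of
\cite[Theorem~1]{FZ}.  The conclusion there is that the segments are
i.i.d.\ and that \eqref{eq:length} holds with its right side multiplied
by some constant $a>0$.

\begin{theorem}\label{th:1}
  Suppose that there are events $H'_n,H''_n\in\sigma_n$, $n\ge0$, such
  that
  \begin{align}
    \{\tau_0=n\} &= H'_n\cap F_n, && n\ge0, \label{eq:first}\\
    D_{n',n} &= H''_{n'}\cap E_{n',n}\cap F_n, && 0\le n'<n.
    \label{eq:next}
  \end{align}
  Then $\mu$ is a probability measure, and the segments $C_1,C_2,\dots$
  are i.i.d.\ with law $\mu$ and independent of $\tau_0$.  In
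  particular the lengths $\tau_{k+1}-\tau_k$, $k\ge0$, are i.i.d., with
  \begin{equation}\label{eq:length}
    \Pr(\tau_{k+1}-\tau_k=m)=\Pr(E_{0,m}),\qquad m\ge1.
  \end{equation}
\end{theorem}

Note that a break time either is the first or has a predecessor.  Hence
\eqref{eq:first} and \eqref{eq:next} give $A_n\subseteq F_n$ for every
$n$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
  Since $\tau_1<\infty$ a.s., we may choose $n$ with $\Pr(H''_n)>0$.
  The events $D_{n,n+m}$, $m\ge1$, are disjoint and are contained in
  $H''_n\cap A_n\subseteq H''_n\cap F_n$.  Adding their probabilities,
  each of which factorises by \eqref{eq:next}, we obtain
  $\Pr(H''_n)\,\mu(\cW)\,p\le\Pr(H''_n)\,p$.  Thus
  \begin{equation}\label{eq:mass}
    \mu(\cW)\le1.
  \end{equation}

  Now fix $k\ge1$ and measurable $B_1,\dots,B_k\subseteq\cW$.  If
  $\tau_0=n_0,\dots,\tau_k=n_k$ and $C_1\in B_1,\dots,C_k\in B_k$,
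  then, by \eqref{eq:first} and \eqref{eq:next}, all the events
  \begin{equation}\label{eq:list}
    H'_{n_0},\quad E_{n_0,n_1}(B_1),\quad\dots,\quad
    E_{n_{k-1},n_k}(B_k),\quad F_{n_k}
  \end{equation}
  occur.  They depend on disjoint blocks of $\{\xi_n\}$ and so are
  independent.  Summing over $n_k,\dots,n_1$, and using
  $\Pr(H'_{n_0})\,p=\Pr(\tau_0=n_0)$, we get
  \begin{equation}\label{eq:bound}
    \Pr(\tau_0=n_0,\,C_1\in B_1,\dots,C_k\in B_k)
    \le\Pr(\tau_0=n_0)\,\mu(B_1)\cdots\mu(B_k).
  \end{equation}

  Add the inequalities \eqref{eq:bound} over all $n_0$ and over the
  $2^k$ ways of retaining each $B_j$ or replacing it by its complement.
  The left sides sum to $1$ and the right sides to $\mu(\cW)^k\le1$.
  So $\mu(\cW)=1$ and \eqref{eq:bound} is an equality, as required.
  Finally, \eqref{eq:length} holds because $\mu(\cS^m)=\Pr(E_{0,m})$.
\end{proof}

\begin{remark}
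  It may help to see why nothing is lost in \eqref{eq:list}.  Each
  break time brings with it a future event of probability $p$.  In
  \eqref{eq:list} we keep only the latest of these, and its probability
  takes the place of the factor $p$ in $\Pr(\tau_0=n_0)$.  If the
  discarded events imposed any further constraint, then the right side
  of \eqref{eq:bound} would have total mass greater than one.  This is
  excluded by \eqref{eq:mass}, which concerns a single segment.
\end{remark}

The events $H''_n$, and the fact that \eqref{eq:next} is an equality,
were needed only for \eqref{eq:mass}.  They may therefore be replaced
by that inequality.

\begin{corollary}\label{cor:1}
  Suppose that \eqref{eq:first} holds for some $H'_n\in\sigma_n$, and
  that
  \begin{equation}\label{eq:incl}
    D_{n',n}\subseteq E_{n',n}\cap F_n,\qquad 0\le n'<n.
  \end{equation}
  Then the following are equivalent:
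  \begin{compactenum}[(a)]
  \item $\sum_{m\ge1}\Pr(E_{0,m})\le1$;
  \item the relation \eqref{eq:next} holds for some events
    $H''_n\in\sigma_n$;
  \item the conclusions of Theorem~\ref{th:1} hold.
  \end{compactenum}
\end{corollary}

\begin{proof}
  The first paragraph of the proof of Theorem~\ref{th:1} shows that (b)
  implies (a).  The other two paragraphs use only \eqref{eq:first},
  \eqref{eq:incl} and \eqref{eq:mass}, and so show that (a) implies
  (c).  Assume (c).  For $0\le n_0<\dots<n_k$, write
  \begin{displaymath}
    K(n_0,\dots,n_k)=H'_{n_0}\cap E_{n_0,n_1}\cap\dots\cap E_{n_{k-1},n_k},
  \end{displaymath}
  with $K(n_0)=H'_{n_0}$.  The event $\{\tau_0=n_0,\dots,\tau_k=n_k\}$
  is contained in $K(n_0,\dots,n_k)\cap F_{n_k}$.  By (c) the two have
  the same probability, and so they coincide.  Let $H''_n\in\sigma_n$
  be the union of the events $K(n_0,\dots,n_k)$ over all $k\ge0$ and
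  all strings ending at $n$.  Taking the union of the identities just
  obtained, over all strings whose last two terms are $n'$ and $n$,
  gives \eqref{eq:next}.
\end{proof}

\section{Random walks with positive drift}
\label{sec:rw}

We illustrate both results on the walk $\{S_n\}$ of Example~\ref{ex:1}.
The regenerative properties below are known, and versions of both
examples appear in \cite{FZ}.  The point here is that the law of a
segment comes with no additional work.

\begin{example}\label{ex:2}
  \emph{Future minima.}  As in Example~\ref{ex:1}, let
  $A_n=F_n=\{S_j\ge S_n\text{ for all }j>n\}$.  Since $S_n\to\infty$
  a.s., the walk attains its minimum over every half-line of times.
  The time $\tau_0$ is the first at which the overall minimum is
  attained, and $\tau_{k+1}$ is the first at which the minimum over the
  times after $\tau_k$ is attained.  So all the break times are finite,
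  whence $p>0$, and \eqref{eq:first} holds with
  $H'_n=\{S_i>S_n\text{ for all }0\le i<n\}$.  Also \eqref{eq:incl}
  holds with $E_{n',n}$ the event \eqref{eq:ladder}.

  Condition~(a) of Corollary~\ref{cor:1} was checked in
  Example~\ref{ex:1}.  The segments are therefore i.i.d.\ with law
  $\mu$, which by reversal is the law of
  $(\xi_T,\xi_{T-1},\dots,\xi_1)$.  Thus the walk after $\tau_0$ is a
  concatenation of independent time-reversed ladder excursions, as in
  the construction of Tanaka~\cite{Tan}.
\end{example}

\begin{example}\label{ex:3}
  \emph{Times which separate the past from the future.}  Now let
  $A_n=H_n\cap F_n$, where
  \begin{displaymath}
    H_n=\{S_i<S_n\text{ for all }0\le i<n\},\qquad
    F_n=\{S_j>S_n\text{ for all }j>n\}.
  \end{displaymath}
  The event $F_n$ occurs when $n$ is the last time of the overall
  minimum, so $p>0$.  Further, $A_n$ contains the event that $F_n$
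  occurs and $\xi_{i+1}+\dots+\xi_n>0$ for all integers $i<n$.  These
  smaller events are stationary and have probability $p^2$, so (C1)
  follows from the ergodic theorem.

  Say that $i\in[u,v]$ \emph{cuts} $[u,v]$ if $S_j<S_i$ for $u\le j<i$
  and $S_j>S_i$ for $i<j\le v$.  Let $E_{n',n}$ be the event that
  $[n',n]$ is cut by its two endpoints and by no other time.  The event
  $A_{n'}\cap A_n$ occurs if and only if $H_{n'}\cap F_n$ occurs and
  both endpoints cut $[n',n]$.  In that case the break times in
  $[n',n]$ are precisely the times which cut it.  This gives
  \eqref{eq:next} with $H''_n=H_n$.  Likewise, on $A_n$ the break times
  in $[0,n]$ are the times which cut $[0,n]$.  This gives
  \eqref{eq:first}, with $H'_n$ the event that $[0,n]$ is cut by $n$
  and by no other time.

  Theorem~\ref{th:1} now shows that the segments are i.i.d.\ and that
  $\sum_{m\ge1}\Pr(E_{0,m})=1$.  Here the latter identity does not come
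  from disjointness: every $E_{0,m}$ is contained in
  $E_{0,1}=\{\xi_1>0\}$.
\end{example}

\section{Relation to earlier arguments}
\label{sec:relation}

The formulation of Theorem~\ref{th:1} and the observation that
$A_n\subseteq F_n$ are due to Foss and Zachary~\cite{FZ}, whose proof
is the closest to ours.  It is itself fairly short, and it too rests on
the independence of disjoint blocks.  It has three stages.
\begin{compactenum}[(i)]
\item The event $\{\tau_0=n_0,\dots,\tau_{k+1}=n_{k+1}\}$ is expressed
  exactly as an intersection in which $F_{n_{k+1}}$ is the only future
  event.  To verify this one has to recover $F_{n_k},\dots,F_{n_0}$
  from the remaining events, by an induction backwards along the
  string.
\item This expression is intersected with arbitrary events from before
  and after $n_k$, and is factorised, in order to show that the
  conditional law of the next segment does not depend on the history.
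\item A further summation gives the distribution of the lengths up to a
  constant, which is then shown not to depend on $k$.
\end{compactenum}
In the proof above, (i) is replaced by the immediate implication
\eqref{eq:list}, and (ii) and (iii) are not needed.  The only
additional ingredient is the bound \eqref{eq:mass}.  The exact
description of a string of break times becomes a consequence of the
theorem, as in the proof of Corollary~\ref{cor:1}.

For particular models the usual method is to show that the process seen
from a break time is independent of its history and has a fixed
conditioned law, and then to iterate; see \cite{Kuc,SZ}.  Denisov, Foss
and Konstantopoulos~\cite{DFK} argue similarly for directed random
graphs, by showing that the two sides of a break point are
conditionally independent.  For Markov chains, random times with such a
conditional independence property were studied by Jacobsen and
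Pitman~\cite{JP}.  Our proof does not pass through this property.

The tools which we use instead are familiar.  It is standard that a
probability measure dominated by a measure of mass at most one is equal
to it.  The bound \eqref{eq:mass} is analogous to the Kraft--McMillan
inequality for codes~\cite{McM}.  Identities of the form $\mu(\cW)=1$
are also known in specific models.  The prototype is Kesten's relation
for irreducible self-avoiding bridges~\cite{Kes}, and Foss and
Sakhanenko~\cite[Theorem~1]{FS} prove one for random walks under local
constraints.  What we have not found elsewhere is the use of the mass
bound to \emph{deduce} the independence in the theorem of \cite{FZ}.

\section{Comments}
\label{sec:comments}

First, the segments are independent of the whole history up to
$\tau_0$, and not only of $\tau_0$ itself.  To see this, take events
$G_n\in\sigma_n$.  The derivation of \eqref{eq:bound} is unchanged when
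$\{\tau_0=n_0\}$ and $H'_{n_0}$ are both intersected with $G_{n_0}$, or
both with its complement.  Including these two cases in the final
summation again gives equality.

Second, the finiteness of the break times in (C1) is what makes the
left sides of \eqref{eq:bound} sum to one, and it does not follow from
the other hypotheses.  For example, one may take $A_0$, $H'_0$ and all
the $F_n$ to be certain, and all the other events to be empty.

Finally, since its hypotheses are unchanged, Theorem~\ref{th:1} may be
substituted wherever \cite[Theorem~1]{FZ} is invoked, and then always
with $a=1$.  The model-specific parts of the applications in \cite{FZ},
such as the couplings and tail estimates for contact processes, are
separate matters which we have not addressed.

\end{document}
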